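\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathrm{F}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CV}{\mathcal{V}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\operatorname{ev}}

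\title{Renormalising measures by substitution:\\
a short proof of a theorem of Bruned and Hou}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Bruned and Hou that
BPHZ renormalisation of the cumulant expansion of a polynomial Euclidean field
theory amounts to an explicit shift of the coupling constants, computed from
multi-indices. The proof includes the agreement between renormalisation on
multi-indices and on Feynman diagrams. We show that both
extraction-contraction coproducts act on generating series by the same change
of variables. For multi-indices this is Taylor's formula. For diagrams it
follows by cutting a pairing of half-edges along a partition of the vertices.
No automorphism group or insertion product of diagrams is needed. The
$\Phi^4_3$ measure serves as an example.
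\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background on counterterms and coupling constants}

The BPHZ procedure \cite{BP,Hepp,Zim} removes the divergences of Feynman
integrals one diagram at a time. It is a classical principle that these
subtractions add up to a change of the Lagrangian. A textbook account is
\cite[Chapter~5]{Collins}, and Vasil'ev \cite{Vas} gave a proof in functional
language for arbitrary interactions and counterterm operations. Connes and
Kreimer encoded the subtractions in an extraction-contraction coproduct
\cite{CKI}, whose characters act on the coupling constant by formal
diffeomorphisms \cite{CKII}. Related coproduct identities for sums of diagrams
weighted by symmetry factors appear in \cite{vS,Bor}. The form of BPHZ used
below, built on a twisted antipode, is that of Hairer \cite{Hairer}.

Berglund and Klose \cite{BK} observed that, for the $\Phi^4_3$ measure, the
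procedure can be carried out on monomials that remember only the vertices of a
diagram. Bruned and Hou \cite{BH} extended this to all polynomial
interactions, using the multi-indices introduced for singular SPDEs in
\cite{OSSW}. They defined a coproduct on multi-indices, proved that the
resulting renormalisation agrees with the diagrammatic one, and computed the
renormalised couplings. Berglund, Klose and Tapia \cite{BKT} rely on these
results in their study of the $\Phi^4_{4-\varepsilon}$ model. More recently,
Bruned, Laubie and Minguella \cite{BLM} obtained the renormalised potential in
a wider setting, with legs, derivatives and Taylor terms. Their formula is
written on diagrams, and its proof goes through the Polchinski equation and a
duality formula for forests of decorated graphs.

\subsection{The result and the motivation for a new proof}
\label{sec:setting}

Let $\Lambda=(\R/\mathbb{Z})^d$, and let $X$ be a continuous centred Gaussian
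field on $\Lambda$ with covariance $K(x-y)$, such as the free field with an
ultraviolet cut-off. Write $H_k$ for the Hermite polynomials with variance
$K(0)$ and set
\[
Y_k=\int_\Lambda H_k(X(x))\,dx ,\qquad\text{so that } Y_0=1 .
\]
The formal series $\log\E\exp(-\sum_k\alpha_kY_k)$ can be expanded over
diagrams or over multi-indices, and either expansion can be renormalised term
by term. The main theorem of Bruned and Hou \cite[Theorem~4.13]{BH} says that
the outcome is
\[
\log\E\exp\Big(-\sum_k(\alpha_k+\gamma_k)Y_k\Big),
\]
with coefficients $\gamma_k$ given explicitly by the twisted antipode on
multi-indices. We prove this as Theorem~\ref{thm:main}, for any polynomial
interaction and any rule. The comparison with diagrams
\cite[Theorems~4.10 and~4.11]{BH} is proved as Theorem~\ref{thm:equiv}. Our
setting is that of \cite{BH}: vacuum diagrams, with no higher-order Taylor
terms. We do not treat the extension in \cite{BLM}.

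Most of the work in \cite{BH} goes into that comparison. It requires an
insertion product on diagrams and its Guin--Oudom extension. This product is
shown to be adjoint to the diagram coproduct by analysing orbits and
stabilisers in automorphism groups. It is then carried over to multi-indices
by a morphism property and a second adjunction. We replace this chain by one
direct count, Proposition~\ref{prop:cut}. We take only definitions from
\cite{BH}. The outside facts we use are Wick's theorem and the relation
between moments and cumulants.

\subsection{Outline of the method}

To a function $h$ on multi-indices we attach a power series $G(h)$ in
variables $z_1,z_2,\dots$. Let $D$ be the derivation with $Dz_k=z_{k+1}$. The
proof rests on one fact: extracting subdivergences with counterterms $f$ acts
on $G(h)$ by the substitution
\begin{equation}\label{eq:intro-sub}
z_k\longmapsto z_k+D^kG(f).
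\end{equation}
We check this once for each of the two coproducts. The two renormalisations
then agree because they induce the same substitution, and setting
$z_k=-k!\,\alpha_k$ turns \eqref{eq:intro-sub} into
$\alpha_k\mapsto\alpha_k+\gamma_k$. The result is the commutative square
\[
\begin{tikzcd}[column sep=8em]
C(\alpha) \arrow[r,mapsto,"\text{BPHZ on multi-indices}"]
          \arrow[d,mapsto,"\CP"']
& C(\alpha+\gamma)-\gamma_0 \arrow[d,mapsto,"\CP"]\\
\CP C(\alpha) \arrow[r,mapsto,"\text{BPHZ on diagrams}"]
& \CP C(\alpha+\gamma)-\gamma_0
\end{tikzcd}
\]
where $C(\alpha)$ is the cumulant series written in multi-indices and $\CP$
sums over the pairings of half-edges.

The techniques are familiar. Substitutions of the form \eqref{eq:intro-sub}
underlie the translation of multi-index rough paths \cite{Linares} and the
substitution law for multi-index $B$-series \cite{BEH}.
Proposition~\ref{prop:taylor} is a version of that law. It also makes explicit
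the multiplicativity of an adjoint map that is used in the last step of the
proof in \cite{BH}. Treating a block of vertices as a single vertex is the
idea behind the classical counterterm theorem \cite{BP,Collins,Vas}, and
labelling half-edges is a standard way of handling symmetry factors
\cite{Abd,Faris}. Our contribution is to see that these two calculations give
the same formula, and that this is enough for the whole theorem.

Section~\ref{sec:diagrams} fixes the notation for diagrams.
Section~\ref{sec:multi} introduces multi-indices and proves the substitution
formula for their coproduct. Section~\ref{sec:main} proves it for diagrams and
deduces the two theorems. Section~\ref{sec:example} works out the $\Phi^4_3$
case.

\section{Feynman diagrams and their renormalisation}\label{sec:diagrams}

This section recalls the definitions on the side of diagrams. We write
$\N_+=\{1,2,\dots\}$ and $[n]=\{1,\dots,n\}$, and we denote composition of
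linear maps by juxtaposition.

\subsection{Diagrams, valuation and degree}

A \emph{diagram} is a finite connected multigraph $\Gamma=(\CV,\CE)$ with at
least two vertices and no self-loop. The \emph{arity} $k(v)$ of a vertex is
the number of edges at $v$. Let $\bF$ be the set of diagrams up to
isomorphism. A \emph{forest} is a monomial in the free commutative algebra
generated by $\bF$. The product of this algebra is written $\bullet$ or $\mu$,
and its unit is $\emptyset$. A \emph{character} is a morphism from this
algebra to $\R$. The valuation is the character
\[
\Pi_\F(\Gamma)=\int_{\Lambda^{\CV}}\prod_{e\in\CE}K(x_{e_+}-x_{e_-})\,dx ,
\]
where $e_\pm$ are the ends of $e$. For a fixed exponent $\ell\in\R$, which
describes the singularity of the kernel without cut-off, put
\[
\deg\Gamma=\ell|\CE|+d(|\CV|-1),\qquad
\bF_-=\{\Gamma\in\bF:\deg\Gamma\le0\}.
\]

\subsection{Extraction, contraction and counterterms}

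Call a partition $\pi$ of $\CV$ \emph{admissible} if each block is a singleton
or induces a subgraph belonging to $\bF_-$. Let $\Gamma_\pi$ be the forest of
subgraphs induced by the blocks that are not singletons. Let $\Gamma/\pi$ be
the graph whose vertices are the blocks and whose edges are the edges of
$\Gamma$ between different blocks. The reduced extraction-contraction
coproduct is
\[
\Delta_\F\Gamma=\sum_{\substack{\pi\text{ admissible}\\1<|\pi|<|\CV|}}
\Gamma_\pi\otimes\Gamma/\pi .
\]
This is the usual sum over proper divergent subgraphs. Their components have
to be induced subgraphs, since otherwise contraction would create a self-loop.

A \emph{counterterm character} is a character $a$ that vanishes on
$\bF\setminus\bF_-$. It defines a linear map on the span of $\bF$ by
\begin{equation}\label{eq:Ra}
R_a\Gamma=\Gamma+(a\otimes\id)\Delta_\F\Gamma
=\sum_{\substack{\pi\text{ admissible}\\|\pi|\ge2}}a(\Gamma_\pi)\,\Gamma/\pi .
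\end{equation}
The twisted antipode $\CA_\F$ is the algebra morphism that vanishes on
$\bF\setminus\bF_-$ and satisfies
$\CA_\F=-\id-\mu(\CA_\F\otimes\id)\Delta_\F$ on $\bF_-$. The BPHZ character
$g_\F=\Pi_\F\CA_\F$ is therefore a counterterm character with
\begin{equation}\label{eq:recF}
g_\F=-\Pi_\F R_{g_\F}\quad\text{on }\bF_- .
\end{equation}
Applying $g_\F\otimes\id$ to the full coproduct
$\emptyset\otimes\Gamma+\Delta_\F\Gamma+\Gamma\otimes\emptyset$ gives the BPHZ
renormalisation
\[
\hat M_\F\Gamma=R_{g_\F}\Gamma+g_\F(\Gamma)\,\emptyset ,
\]
which is extended multiplicatively to forests.

\section{Multi-indices and generating series}\label{sec:multi}

We now recall the corresponding definitions for multi-indices and identify
their coproduct with a change of variables.

\subsection{Pairings and cumulants}

For a finitely supported $\beta:\N_+\to\N$, write
\[
z^\beta=\prod_kz_k^{\beta(k)},\qquad \beta!=\prod_k\beta(k)!,\qquad
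S(z^\beta)=\beta!\prod_k(k!)^{\beta(k)} .
\]
The multi-index of a diagram is $\Phi(\Gamma)=\prod_{v\in\CV}z_{k(v)}$. Set
$\bM=\Phi(\bF)$ and $\bM_-=\Phi(\bF_-)$. Since $\Phi(\Gamma)$ determines
$|\CV|$ and $|\CE|$, we have
\begin{equation}\label{eq:deg}
\Gamma\in\bF_-\iff\Phi(\Gamma)\in\bM_- .
\end{equation}
Forests, characters and counterterm characters are defined as before, with
$\bM$ and $\bM_-$ in place of $\bF$ and $\bF_-$. The forest product $\bullet$
is distinct from the product of monomials.

\begin{definition}
For $\bk\in\N_+^n$, put $z_\bk=z_{k_1}\cdots z_{k_n}$ and give each vertex
$v\in[n]$ the half-edges $(v,1),\dots,(v,k_v)$. A \emph{pairing} of $\bk$ is a
partition of these half-edges into pairs, each joining two different vertices.
It defines a multigraph on $[n]$, and is called \emph{connected} if this
multigraph is. We let $\CP z_\bk$ be the sum of the diagrams of all connected
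pairings of $\bk$, and we extend $\CP$ multiplicatively to forests.
\end{definition}

Thus $\CP z^\beta=\sum_{\Phi(\Gamma)=z^\beta}N(\Gamma)\,\Gamma$, where
$N(\Gamma)$ counts the pairings that produce $\Gamma$. In particular $\CP$
vanishes on monomials outside $\bM$.

The valuation $\Pi_\M(z_\bk)$ is the joint cumulant of
$Y_{k_1},\dots,Y_{k_n}$. It is determined recursively by
\begin{equation}\label{eq:momcum}
\E\prod_{v\in[n]}Y_{k_v}
=\sum_{\pi}\prod_{B\in\pi}\Pi_\M\Big(\prod_{v\in B}z_{k_v}\Big),
\end{equation}
where $\pi$ runs over the partitions of $[n]$, and it is extended to forests
as a character. The next statement is the classical linked cluster theorem.

\begin{lemma}\label{lem:wick}
One has $\Pi_\M=\Pi_\F\CP$.
\end{lemma}

\begin{proof}
By Wick's theorem \cite[Theorem~3.12]{Janson}, $\E\prod_vH_{k_v}(X(x_v))$ is
the sum of $\prod_eK(x_{e_+}-x_{e_-})$ over all pairings of $\bk$. Integrate
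over $\Lambda^n$ and sort the pairings by their connected components. This
shows that $\Pi_\F\CP$ satisfies \eqref{eq:momcum}.
\end{proof}

\begin{remark}
In \cite{BH}, the recursion \eqref{eq:momcum} is written as a sum over
forests. The coefficient of a forest there must be read as the number of set
partitions of that type, as the cumulant expansion requires. Also, $\CP$ is
first defined there with coefficients $S(\Phi(\Gamma))/|\mathrm{Aut}\,\Gamma|$,
which are then identified with $N(\Gamma)$. The numbers $N(\Gamma)$ are the
ones that occur in the cumulant expansion, and we never need the other
description.
\end{remark}

\subsection{The coproduct as a substitution}

Let $D=\sum_kz_{k+1}\partial_{z_k}$ and
$\langle z^\beta,z^\eta\rangle=S(z^\beta)\mathbf 1_{\beta=\eta}$. For a forest
$F=z^{\delta_1}\bullet\dots\bullet z^{\delta_n}$ whose distinct factors have
multiplicities $r_1,r_2,\dots$, put $S(F)=\prod_jr_j!\prod_iS(z^{\delta_i})$.
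The simultaneous insertion of $F$ into $z^\theta\in\bM$ is
\begin{equation}\label{eq:star}
F\star z^\theta=\sum_{\bk\in\N_+^n}\Big(\prod_{i=1}^nD^{k_i}z^{\delta_i}\Big)
\,\partial_{z_{k_1}}\cdots\partial_{z_{k_n}}z^\theta .
\end{equation}
Each monomial in \eqref{eq:star} lies in $\bM$. Indeed, in a diagram for
$z^\theta$ one can replace distinct vertices of arities $k_i$ by diagrams for
the $z^{\delta_i}$, and reattach the edges in any way. The reduced coproduct
is defined as the adjoint of $\star$, that is,
\begin{equation}\label{eq:DeltaM}
\Delta_\M z^\beta=\sum_{F}\sum_{z^\theta\in\bM}
\frac{\langle F\star z^\theta,z^\beta\rangle}{S(F)\,S(z^\theta)}\,
F\otimes z^\theta ,
\end{equation}
where $F$ runs over the non-empty forests with all factors in $\bM_-$.

We grade monomials by $\|\beta\|=\sum_kk\beta(k)$. There are finitely many in
each grade, and $D$ raises the grade by one. A non-zero term of
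\eqref{eq:DeltaM} has $\|\beta\|=\|\theta\|+\sum_i\|\delta_i\|$. Hence the sum
is finite and $\|\delta_i\|<\|\beta\|$.

Define $R_f=\id+(f\otimes\id)\Delta_\M$ for a counterterm character $f$.
Define $\CA_\M$, $g_\M=\Pi_\M\CA_\M$ and
$\hat M_\M z^\beta=R_{g_\M}z^\beta+g_\M(z^\beta)\emptyset$ as for diagrams.
Then $g_\M$ solves
\begin{equation}\label{eq:recM}
f=-\Pi_\M R_f\quad\text{on }\bM_- .
\end{equation}
It is the only counterterm character that does, because $R_fz^\beta$ involves
$f$ only in grades below $\|\beta\|$.

\begin{definition}
The generating series of a function $h:\bM\to\R$ is
\[
G(h)=\sum_{z^\beta\in\bM}\frac{h(z^\beta)}{S(z^\beta)}\,z^\beta
\ \in\ \R[[z_1,z_2,\dots]] .
\]
For a counterterm character $f$, we denote by $T_f$ the substitution
$z_k\mapsto z_k+D^kG(f)$, $k\ge1$, in this ring.
\end{definition}

The substitution is well defined because $D^kG(f)$ has only terms of grade
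greater than $k$. Functions on $\bM$ or $\bF$ are always extended linearly.

\begin{proposition}\label{prop:taylor}
For every counterterm character $f$ on multi-indices and every $h:\bM\to\R$,
\[
G(hR_f)=T_f\,G(h).
\]
\end{proposition}

\begin{proof}
By \eqref{eq:DeltaM}, $G(hR_f)=G(h)+\sum_F\frac{f(F)}{S(F)}\,F\star G(h)$. A
forest with $n$ factors has $n!/\prod_jr_j!$ distinct orderings. Summing over
ordered tuples instead of forests and using \eqref{eq:star}, we get
\[
G(hR_f)=\sum_{n\ge0}\frac1{n!}\sum_{\bk\in\N_+^n}
\Big(\prod_{i=1}^nD^{k_i}G(f)\Big)\,
\partial_{z_{k_1}}\cdots\partial_{z_{k_n}}G(h).
\]
This is Taylor's formula for $T_fG(h)$.
\end{proof}

\section{Renormalisation by substitution}\label{sec:main}

We first show that the coproduct on diagrams induces the same substitution.
The two theorems then follow.

\subsection{Cutting a pairing along a partition}

If $a$ is a counterterm character on diagrams, then by \eqref{eq:deg} the
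composition $a\CP$ is a counterterm character on multi-indices.

\begin{proposition}\label{prop:cut}
For every counterterm character $a$ on diagrams and every $b:\bF\to\R$,
\[
G(bR_a\CP)=T_{a\CP}\,G(b\CP).
\]
\end{proposition}

\begin{proof}
Put $u_k=z_k/k!$ and $u_\bk=u_{k_1}\cdots u_{k_n}$. A monomial $z^\beta$ with
$n$ factors equals $z_\bk$ for $n!/\beta!$ tuples $\bk$. So, for any
$c:\bF\to\R$,
\begin{equation}\label{eq:egf}
G(c\CP)=\sum_{n\ge2}\frac1{n!}\sum_{\bk\in\N_+^n}c(\CP z_\bk)\,u_\bk .
\end{equation}

\emph{Step 1: one block.} A \emph{cluster} on a finite set $B$ consists of
arities $k_v\ge1$ for $v\in B$, together with a pairing of some of the
half-edges, such that the resulting graph $\Gamma'$ on $B$ is a single vertex
or lies in $\bF_-$. The other half-edges are \emph{free}. The weight of the
cluster is $a(\Gamma')\prod_{v\in B}u_{k_v}$, with $a(\Gamma')=1$ for a single
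vertex. For $j\ge1$, let $w_{j,m}$ be the total weight of the clusters with
$j$ free half-edges on a given set of size $m$.

Clearly $w_{j,1}=u_j$. For $m\ge2$, a cluster with $s_v$ paired and $r_v$ free
half-edges at each vertex $v$ is obtained by choosing which half-edges are
free and then choosing a connected pairing of $\bs$. Hence
\[
w_{j,m}=\sum_{\bs\in\N_+^m}a(\CP z_\bs)\sum_{r_1+\dots+r_m=j}\ \prod_{v=1}^m
\binom{s_v+r_v}{r_v}u_{s_v+r_v}
=\frac{D^j}{j!}\sum_{\bs\in\N_+^m}a(\CP z_\bs)\,u_\bs ,
\]
by the Leibniz rule and $\frac{D^r}{r!}u_s=\binom{s+r}{r}u_{s+r}$. With
\eqref{eq:egf} this gives
\begin{equation}\label{eq:block}
\sum_{m\ge1}\frac{w_{j,m}}{m!}=u_j+\frac{D^j}{j!}G(a\CP)=T_{a\CP}\,u_j .
\end{equation}

\emph{Step 2: all blocks.} By \eqref{eq:egf} and \eqref{eq:Ra},
\[
G(bR_a\CP)=\sum_{n\ge2}\frac1{n!}\sum_{\pi}\sum_{(\bk,\sigma)}
a(\Gamma_\pi)\,b(\Gamma/\pi)\,u_\bk .
\]
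Here $\pi=\{B_1,\dots,B_p\}$ is a partition of $[n]$ with $p\ge2$, and
$\sigma$ is a connected pairing of $\bk\in\N_+^n$ for whose diagram $\Gamma$
the partition $\pi$ is admissible.

Fix $\pi$, and separate the pairs of $\sigma$ inside blocks from the pairs
between blocks. The former give a cluster on each block. The latter give a
pairing of the free half-edges in which each block counts as one vertex, and
the graph of this pairing is $\Gamma/\pi$. Since clusters are connected,
$\Gamma$ is connected if and only if $\Gamma/\pi$ is. Thus $(\bk,\sigma)$
corresponds bijectively to a cluster on each $B_i$, with some number
$j_i\ge1$ of free half-edges, and a connected pairing of
$\bj=(j_1,\dots,j_p)$. The weights of the clusters multiply to
$a(\Gamma_\pi)u_\bk$, so the innermost sum equals
\[
\sum_{\bj\in\N_+^p}b(\CP z_\bj)\prod_{i=1}^pw_{j_i,|B_i|}.
\]
The blocks of $\pi$ can be ordered in $p!$ ways, and $[n]$ has
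$n!/(m_1!\cdots m_p!)$ ordered partitions with block sizes $m_1,\dots,m_p$.
Therefore
\[
G(bR_a\CP)=\sum_{p\ge2}\frac1{p!}\sum_{\bj\in\N_+^p}b(\CP z_\bj)
\prod_{i=1}^p\Big(\sum_{m\ge1}\frac{w_{j_i,m}}{m!}\Big),
\]
which is $T_{a\CP}G(b\CP)$ by \eqref{eq:block} and \eqref{eq:egf}.
\end{proof}

\subsection{The two renormalisations and the renormalised measure}

\begin{theorem}\label{thm:equiv}
One has $g_\F\CP=g_\M$ and $\hat M_\F\CP=\CP\hat M_\M$, and hence
$\Pi_\F\hat M_\F\CP=\Pi_\M\hat M_\M$. Moreover,
$\Delta_\F\CP=(\CP\otimes\CP)\Delta_\M$ on $\bM$.
\end{theorem}

\begin{proof}
Propositions~\ref{prop:cut} and~\ref{prop:taylor} give
$G(bR_a\CP)=T_{a\CP}G(b\CP)=G(b\CP R_{a\CP})$. Since $G$ is injective and $b$
is arbitrary,
\begin{equation}\label{eq:inter}
R_a\CP=\CP R_{a\CP}.
\end{equation}
By \eqref{eq:deg}, \eqref{eq:recF}, \eqref{eq:inter} and
Lemma~\ref{lem:wick}, we have on $\bM_-$
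\[
g_\F\CP=-\Pi_\F R_{g_\F}\CP=-\Pi_\M R_{g_\F\CP}.
\]
So $g_\F\CP$ solves \eqref{eq:recM}, and it equals $g_\M$. Taking $a=g_\F$ in
\eqref{eq:inter} now gives $\hat M_\F\CP=\CP\hat M_\M$.

Finally, \eqref{eq:inter} says that $\Delta_\F\CP$ and
$(\CP\otimes\CP)\Delta_\M$ agree after applying any $a\otimes\id$. Their left
factors are polynomials in the elements of $\bF_-$, which $a$ evaluates at an
arbitrary real point. The two maps are therefore equal.
\end{proof}

A \emph{rule} is a set $\CK\subset\N_+$ of allowed arities. A diagram or a
monomial \emph{obeys} the rule if all its arities lie in $\CK$. Let $\bM_\CK$
be the set of elements of $\bM$ that do. In a model with a rule, a contraction
is kept only if its result obeys the rule. Accordingly, we write
$\hat M^\CK_\F$ and $\hat M^\CK_\M$ for $\hat M_\F$ and $\hat M_\M$ followed
by the deletion of all terms that do not obey it.

Let $\alpha_k$, $k\in\CK$, be formal variables, and set $\alpha_k=0$ for
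$k\notin\CK$. With $(-\alpha)^\beta=\prod_k(-\alpha_k)^{\beta(k)}$, put
\[
C(\alpha)=\sum_{z^\beta\in\bM_\CK}\frac{(-\alpha)^\beta}{\beta!}\,z^\beta .
\]
Joint cumulants are the Taylor coefficients of the logarithm of the moment
generating function, and by Lemma~\ref{lem:wick} they vanish outside $\bM$.
The cumulant expansions over multi-indices and over diagrams are thus
\begin{equation}\label{eq:cumulant}
\log\E\exp\Big(-\sum_{k\in\CK}\alpha_kY_k\Big)
=\Pi_\M C(\alpha)=\Pi_\F\CP C(\alpha).
\end{equation}
Let $\check\bM_{\CK,k}$ be the set of monomials that obey the rule and record
the arities of a diagram with $k$ free half-edges attached. We can now state
the main theorem.

\begin{theorem}[Bruned--Hou]\label{thm:main}
For $k\ge0$, let
\begin{equation}\label{eq:gamma}
\gamma_k=-\sum_{z^\eta\in\check\bM_{\CK,k}}\ \sum_{z^\delta\in\bM_-}
\Pi_\M\CA_\M(z^\delta)\,
\frac{\langle D^kz^\delta,z^\eta\rangle}{k!\,\eta!\,S(z^\delta)}\,
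(-\alpha)^\eta .
\end{equation}
Then, as formal series in $\alpha$,
\begin{equation}\label{eq:main1}
\hat M^\CK_\M C(\alpha)=C(\alpha+\gamma)-\gamma_0\,\emptyset ,
\end{equation}
and the renormalised cumulant expansions satisfy
\begin{equation}\label{eq:main2}
\Pi_\F\hat M^\CK_\F\CP C(\alpha)=\Pi_\M\hat M^\CK_\M C(\alpha)
=\log\E\exp\Big(-\sum_{k\in\CK\cup\{0\}}(\alpha_k+\gamma_k)Y_k\Big).
\end{equation}
\end{theorem}

\begin{proof}
Let $\ev$ be the substitution $z_k\mapsto-k!\,\alpha_k$. It sends
$z^\eta/S(z^\eta)$ to $(-\alpha)^\eta/\eta!$, which is zero unless $z^\eta$
obeys the rule. Every monomial of $D^kz^\delta$ that obeys the rule lies in
$\check\bM_{\CK,k}$. Hence, for all $h:\bM\to\R$ and $k\ge0$,
\begin{equation}\label{eq:ev}
\ev G(h)=h(C(\alpha)),\qquad \ev D^kG(g_\M)=-k!\,\gamma_k .
\end{equation}
In particular $\gamma_k$ has only terms of grade greater than $k$, so
$C(\alpha+\gamma)$ is well defined, and
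$\ev T_{g_\M}z_k=-k!\,(\alpha_k+\gamma_k)$.

Let $h$ be the indicator function of some $z^\theta\in\bM_\CK$. By
Proposition~\ref{prop:taylor}, the coefficient of $z^\theta$ in
$\hat M^\CK_\M C(\alpha)$ is
\[
h\big(R_{g_\M}C(\alpha)\big)=\ev G(hR_{g_\M})
=\ev T_{g_\M}\frac{z^\theta}{S(z^\theta)}
=\frac{(-\alpha-\gamma)^\theta}{\theta!}.
\]
The coefficient of $\emptyset$ is $g_\M(C(\alpha))=\ev G(g_\M)=-\gamma_0$.
This proves \eqref{eq:main1}.

The first equality in \eqref{eq:main2} follows from Theorem~\ref{thm:equiv},
since $\CP$ preserves arities and so commutes with the deletion. For the
second, apply $\Pi_\M$ to \eqref{eq:main1}, and use $Y_0=1$ and
\eqref{eq:cumulant} with $\alpha+\gamma$ in place of $\alpha$.
\end{proof}

\begin{remark}
Formula \eqref{eq:gamma} has a compact form in terms of the potential
$V(t)=\sum_k\alpha_kt^k$. The substitution $z_j\mapsto-V^{(j)}(t)$ turns $D$
into $d/dt$ and reduces to $\ev$ at $t=0$. By \eqref{eq:ev},
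\begin{equation}\label{eq:closed}
\sum_{k\ge0}\gamma_kt^k=-\sum_{z^\delta\in\bM_-}\frac{g_\M(z^\delta)}{\delta!}
\prod_{j\ge1}\Big(-\frac{V^{(j)}(t)}{j!}\Big)^{\delta(j)} .
\end{equation}
\end{remark}

\begin{remark}
The argument does not depend on how the rule is imposed. To keep all
contractions, take $\CK=\N_+$ and set the unwanted $\alpha_k$ to zero
afterwards. To impose the rule inside the twisted antipodes as well, insert
the deletion between $\Pi$ and $R$ in \eqref{eq:recF} and \eqref{eq:recM}; the
proofs are unchanged. A constant term $\alpha_0$ in the potential only adds
$-\alpha_0$ to each cumulant expansion.
\end{remark}

\section{Example: the \texorpdfstring{$\Phi^4_3$}{Phi43} measure}
\label{sec:example}

Take $d=3$, $\ell=-1$, $\CK=\{2,4\}$ and $V(t)=\lambda t^4$. We recover the
two computations of \cite[Section~5]{BH}.

\subsection{The mass and energy counterterms}

Only arities up to $4$ contribute to \eqref{eq:closed}. A divergent diagram
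with such arities satisfies $3(|\CV|-1)\le|\CE|\le2|\CV|$. It is therefore a
triple edge, a quadruple edge, or a triangle with doubled sides, with
multi-indices $z_3^2$, $z_4^2$ and $z_4^3$. A double edge has positive degree,
so $\Delta_\F$ vanishes on all three diagrams. By Theorem~\ref{thm:equiv},
$g_\M=-\Pi_\M$ on their multi-indices. Since $V^{(3)}/3!=4\lambda t$ and
$V^{(4)}/4!=\lambda$, formula \eqref{eq:closed} gives
\[
\gamma_2=8\lambda^2\,\Pi_\M(z_3^2),\qquad
\gamma_0=\frac{\lambda^2}{2}\,\Pi_\M(z_4^2)
-\frac{\lambda^3}{6}\,\Pi_\M(z_4^3),
\]
and all other $\gamma_k$ vanish.

\subsection{A coproduct computed by cutting}

Apply the cutting of Proposition~\ref{prop:cut} to four vertices of arity $4$.
The only clusters with free half-edges and more than one vertex are triple
edges with one free half-edge at each end. For one such block there are
$\binom42$ partitions and $4^2$ choices of free half-edges. For two such
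blocks there are $3$ partitions and $4^4$ choices. Hence
\[
\Delta_\F\CP z_4^4=(\CP\otimes\CP)
\big(96\,z_3^2\otimes z_2z_4^2+768\,(z_3^2\bullet z_3^2)\otimes z_2^2\big).
\]
This agrees with the value found in \cite{BH} by listing the diagrams and
their symmetry factors.

\end{document}
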